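\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\eps}{\varepsilon}

\title{Second-order boundary rigidity of holomorphic maps\\ and CR automorphisms}
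\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study holomorphic maps that agree with the identity to second order at one boundary point. On a bounded pseudoconvex domain with $C^2$ boundary, we prove that such a self-map is the identity as soon as it has an interior fixed point. Huang and Rong obtained this at strongly pseudoconvex points; we need no further condition on the Levi form or on the type. For automorphisms, neither the fixed point nor pseudoconvexity is required. We also show that a CR automorphism of a compact generic submanifold of $\C^n$, of any codimension and consisting of a single CR orbit, is determined by its $2$-jet at any point. The order two is optimal in all three statements.
\end{abstract}

\section{Introduction}

A class of self-maps of a domain $D\subset\C^n$ is \emph{rigid to order $k$} at a point $p$ if the identity is its only member with $f(z)=z+o(|z-p|^k)$. At an interior point of a bounded domain, order one suffices for all holomorphic self-maps, by H.~Cartan's uniqueness theorem. At a boundary point the order is higher, and it depends on the class.

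The model result is due to Burns and Krantz~\cite{BuK}: the holomorphic self-maps of a smoothly bounded strongly pseudoconvex domain are rigid to order three, and on the ball no lower order will do. For extensions to convex and to non-smooth domains, see~\cite{Huang,Zimmer,Zwonek,LQWZ}. Our subject is what happens one order lower. Huang~\cite{Huang} discovered that, on a strongly convex domain, the maps with an \emph{interior fixed point} are already rigid to order two, and he conjectured the same for strongly pseudoconvex domains. Rong~\cite{Rong2} confirmed this, assuming strong pseudoconvexity only near $p$, together with a global condition on $D$. In~\cite{Rong1} he singles out the fixed point version as a basic question about Burns--Krantz rigidity, and treats further special classes of domains. To our knowledge, it has remained open at general weakly pseudoconvex points, even of finite type. There the theory of complex geodesics used in these works is not available. We settle the question for all pseudoconvex domains with $C^2$ boundary.

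Automorphisms form a second class for which one expects order two. For pseudoconvex domains with real-analytic boundary they are rigid to some finite order depending on the domain~\cite{BER2,LM}. Zimmer~\cite{Zimmer} obtained a finite order at points with an interior cone, when the domain has an invariant K\"ahler metric of bounded geometry in a suitable sense. On the boundary itself this becomes the problem of jet determination for CR maps. Two-jets suffice for Levi-nondegenerate hypersurfaces~\cite{CM}, for real-analytic hypersurfaces of finite type in $\C^2$~\cite{ELZ}, and for strongly pseudoconvex Levi-generating submanifolds of higher codimension~\cite{Tum2}; see~\cite{BM} for recent work. They do not suffice in general, even for nondegenerate quadrics~\cite{Meylan,GM}. We shall see that this failure cannot occur for the global automorphisms of a compact minimal generic submanifold of $\C^n$.

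Our results on automorphisms are motivated by the treatment of boundary rigidity for projective structures by Borthwick and Kamran~\cite{BoK}. They first use the structure equations to recover the full $2$-jet of an automorphism at one boundary point from its boundary values. They then show that this jet determines the automorphism, by following an inward curve to an interior fixed point, where an interior rigidity theorem applies~\cite[Proposition 2.5, Corollary 2.2]{BoK}. Parts of our argument have a similar outline. In their setting the passage to the interior is provided by a Cartan connection. A general domain carries no such object.

We now fix the terminology. We write $B(a,r)$ for open Euclidean balls, $\D$ for the unit disc and $f^k$ for iterates. Given a point $p$ and a unit vector $\nu$, we set $z_\delta=p+\delta\nu$.

\begin{defi}\label{DefContact}
An open set $\Omega\subset\C^n$ is \emph{accessible} at $p\in\partial\Omega$, in the direction $\nu$, if there are $t>0$ and $0<\kappa\le 1$ such that
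\[ B(p+\zeta\nu,\kappa\re\zeta)\subset\Omega\qquad\text{for all $\zeta\in\C$ with $|\zeta-t|<t$.}\]
A holomorphic map $f$ has \emph{second-order contact} with the identity at $p$ if, for some $\lambda>0$,
\begin{equation}\label{Contact}
\eps(\delta):=\sup_{z\in B(z_\delta,\lambda\delta)}|f(z)-z|=o(\delta^2)\qquad\text{as }\delta\to0^+.
\end{equation}
\end{defi}

If $\Omega$ contains the ball $B(p+R\nu,R)$, then it is accessible, with $t=R/5$ and $\kappa=1/2$. Condition~\eqref{Contact} holds in particular if $f(z)=z+o(|z-p|^2)$ as $z\to p$ non-tangentially. We may always decrease $\lambda$, and we shall assume that $\lambda<\kappa$ and $\lambda\le1/2$.

Recall that $D$ is \emph{taut} if every sequence of holomorphic maps $\D\to D$ has a subsequence that either converges to a map into $D$ or is compactly divergent. Bounded pseudoconvex domains with $C^1$ boundary are taut~\cite{KR}. Our main result is the following.

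\begin{theo}\label{ThmRigidity}
Let $D\subset\C^n$ be a bounded taut domain, and let $p\in\partial D$ be a point at which $D$ contains a ball $B(p+R\nu,R)$. Let $f:D\to D$ be holomorphic, with second-order contact with the identity at $p$. If $f$ has a fixed point in $D$, or more generally if its iterates are not compactly divergent, then $f=\id$.
\end{theo}

The theorem applies at every boundary point of every bounded pseudoconvex domain with $C^2$ boundary. We do not know whether tautness can be dropped. For automorphisms it is not needed.

\begin{theo}\label{ThmAut}
Let $D\subset\C^n$ be a bounded domain that is accessible at $p\in\partial D$. An automorphism of $D$ that has second-order contact with the identity at $p$ is the identity.
\end{theo}

A real submanifold $M\subset\C^n$ is \emph{generic} if $T_xM+iT_xM=\C^n$ at every point. It consists of a \emph{single CR orbit} if any two of its points are joined by a piecewise smooth curve tangent to $TM\cap iTM$. This holds when $M$ is connected and minimal at every point, and also for every compact connected hypersurface when $n\ge2$.

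\begin{theo}\label{ThmCR}
Let $M\subset\C^n$ be a smooth generic submanifold of positive codimension. Suppose that $M$ is bounded, for instance compact, and consists of a single CR orbit. If two smooth CR automorphisms of $M$ have the same $2$-jet at one point, then they are equal.
\end{theo}

No analyticity, nondegeneracy or finite type is assumed here. The statement concerns automorphisms of all of $M$, so it does not contain the results on germs quoted above.

In Section~\ref{SecFunctions} we show that second-order contact forces every bounded two-sided orbit of the operator $h\mapsto h\circ f$ to be constant. This gives Theorem~\ref{ThmAut}. For Theorem~\ref{ThmRigidity} it leaves the possibility that $f$ contracts $D$ onto a proper submanifold of fixed points. We exclude this in Section~\ref{SecProof}, through a dichotomy for the bounded $f$-invariant functions. Section~\ref{SecCR} proves Theorem~\ref{ThmCR}, and Section~\ref{SecExamples} gives examples of non-rigidity.

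Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $\delta$ or on the integers $d,k,m$ used below.

\section{Bounded holomorphic functions near a boundary point}\label{SecFunctions}

In this section $\Omega$ is a connected open set, accessible at $p$ with constants $t,\kappa$.

\subsection{Propagation of smallness}

\begin{lemm}\label{LemPropagation}
Let $U=B(p+t\nu,\kappa t/2)$. There is $c>0$ such that, for all small $\delta$ and every holomorphic function $u$ on $\Omega$ with $|u|\le1$,
\[ \sup_U|u|\le\Big(\sup_{B(z_\delta,\lambda\delta/2)}|u|\Big)^{c\delta}. \]
\end{lemm}

\begin{proof}
On the disc $E=\{|\zeta-t|<t\}$ we have $|\zeta|^2<2t\re\zeta$. For $\eta\in\C^n$ with $|\eta|<\kappa/(2t)$, the map
\[ \psi_\eta(\zeta)=p+\zeta\nu+\zeta^2\eta \]
therefore sends $E$ into $\Omega$. The points $\psi_\eta(t)$ fill $U$.

Let $\beta:E\to\D$ be a conformal map with $\beta(\delta)=0$. Then $|\beta(t)|=1-\delta/t$ and $|\zeta-\delta|\le2\delta|\beta(\zeta)|/(1-|\beta(\zeta)|)$. Hence, for small $\delta$, every $\psi_\eta$ maps $\{|\beta|\le\lambda/16\}$ into $B(z_\delta,\lambda\delta/2)$. Hadamard's three circles theorem, applied to $u\circ\psi_\eta\circ\beta^{-1}$, gives the inequality with the exponent
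\[ \frac{-\log(1-\delta/t)}{\log(16/\lambda)}\ge\frac{\delta}{t\log(16/\lambda)}. \qedhere\]
\end{proof}

\subsection{Finite differences along an orbit}

For a sequence of functions $h=(h_k)_{k\in\Z}$ we put $(\Delta h)_k=h_{k+1}-h_k$. Estimates of the following kind are familiar in the averaging theory of near-identity maps; compare~\cite{GV}.

\begin{lemm}\label{LemDifferences}
Let $F:B(a,r)\to\Omega$ be holomorphic, with $B(a,r)\subset\Omega$ and $|F(z)-z|\le\eps$. Let the $h_k$ be holomorphic on $\Omega$, with $|h_k|\le1$ and $h_{k+1}=h_k\circ F$ on $B(a,r)$. If $d\geq 1$ and $4d\eps\le r$, then
\[ |(\Delta^dh)_k|\le(4d\eps/r)^d\quad\text{on }B(a,r/2),\text{ for all }k. \]
\end{lemm}

\begin{proof}
Put $s=r/(2d)\ge2\eps$. Suppose that $u$ is holomorphic and $|u|\le A$ on $B(a,r')$, where $s<r'\le r$. For $z\in B(a,r'-s)$, the segment from $z$ to $F(z)$ lies in $B(a,r'-s/2)$, and there Cauchy's estimate gives $\|\dd u\|\le2A/s$. Thus $|u\circ F-u|\le(4d\eps/r)A$ on $B(a,r'-s)$. Since $(\Delta^{j+1}h)_k=(\Delta^jh)_k\circ F-(\Delta^jh)_k$ on $B(a,r)$, it suffices to apply this $d$ times.
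\end{proof}

We next split the first difference into a small part and a multiple of the $d$-th difference. This is a discrete form of a standard route to the inequalities of Landau and Kolmogorov. For a $2\pi$-periodic function $\Phi$, let $\|\Phi\|_A=\sum_k|\hat\Phi(k)|$ be the sum of the moduli of its Fourier coefficients.

\begin{lemm}\label{LemSplitting}
Let $0<\tau\le1$. There is a periodic function $L$ with $\|L\|_A\le9\tau$ such that, for every $d\ge2$,
\[ e^{i\theta}-1=L(\theta)+(e^{i\theta}-1)^dS_d(\theta),\qquad\text{with }\|S_d\|_A\le(4/\tau)^d. \]
\end{lemm}

\begin{proof}
For $\Phi$ Lipschitz and any integer $J\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Wiener}
\|\Phi\|_A\le\sqrt{2J+1}\,\|\Phi\|_2+\sqrt{2/J}\,\|\Phi'\|_2,
\end{equation}
where the $L^2$ norms refer to $\dd\theta/2\pi$. Let $\chi$ be the even, continuous, piecewise linear function on $[-\pi,\pi]$ that equals $1$ for $|\theta|\le\tau$, equals $0$ for $|\theta|\ge2\tau$, and is linear in between. Set
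\[ L=(e^{i\theta}-1)\chi,\qquad S_d=(1-\chi)(e^{i\theta}-1)^{1-d}. \]
We have $|L|\le2\tau$ and $|L'|\le3$, and the support of $L$ has measure at most $\tau$. Taking $J=\lceil1/\tau\rceil$ in~\eqref{Wiener} yields $\|L\|_A\le(2\sqrt5+3\sqrt2)\tau\le9\tau$.

On the support of $S_d$ we have $|e^{i\theta}-1|\ge\tau/2$. Hence $|S_d|\le\frac12(2/\tau)^d$ and $|S_d'|\le d(2/\tau)^d$. Taking $J=1$ yields $\|S_d\|_A\le2d(2/\tau)^d\le(4/\tau)^d$.
\end{proof}

\subsection{Automorphisms}

The next statement is our main tool.

\begin{prop}\label{PropOrbits}
Let $F$ be holomorphic on the balls $B(z_\delta,\lambda\delta)$, for small $\delta$, and suppose that it has second-order contact with the identity at $p$. Let $(h_k)_{k\in\Z}$ be a uniformly bounded sequence of holomorphic functions on $\Omega$, with $h_{k+1}=h_k\circ F$ on these balls. Then $h_1=h_0$.
\end{prop}

\begin{proof}
As $\lambda<\kappa$, the balls and their images lie in $\Omega$ for small $\delta$. We may assume that $|h_k|\le1$. Fix $0<\tau\le1/9$, and apply the linear map $\Phi\mapsto\sum_k\hat\Phi(k)h_k$ to the identity of Lemma~\ref{LemSplitting}. For every $d\ge2$ we obtain
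\[ G:=h_1-h_0-\sum_k\hat L(k)h_k=\sum_k\hat S_d(k)(\Delta^dh)_k. \]
The holomorphic function $G$ does not depend on $d$, and $|G|\le3$ on $\Omega$.

Fix $A>0$, and take $d=\lceil A/\delta\rceil$ and $r=\lambda\delta$. By~\eqref{Contact} we have $4d\eps(\delta)/r\le\tau/8$ for small $\delta$. Lemma~\ref{LemDifferences} then gives
\[ |G|\le(4/\tau)^d(\tau/8)^d=2^{-d}\quad\text{on }B(z_\delta,\lambda\delta/2). \]
Lemma~\ref{LemPropagation}, applied to $G/3$, shows that $|G|\le3\cdot2^{-cA}$ on $U$, with $c$ independent of $A$. So $G$ vanishes on $U$, and $|h_1-h_0|\le9\tau$ there. Letting $\tau\to0$ and using the identity theorem, we conclude that $h_1=h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAut}]
Apply Proposition~\ref{PropOrbits} to $h_k=\ell\circ f^k$, $k\in\Z$, where $\ell$ is any coordinate function.
\end{proof}

\section{Proof of the rigidity theorem}\label{SecProof}

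In this section $D$ and $f$ satisfy the hypotheses of Theorem~\ref{ThmRigidity}. After a dilation, $D$ has diameter at most $1$. We use the following result of Bedford~\cite{Bedford} and Abate, completed by H.~Cartan's description of retractions~\cite{Cartan}; see~\cite[\S2.1]{Abate}.

\begin{fact}\label{FactRetraction}
Let $f$ be a holomorphic self-map of a taut domain $D$ whose iterates are not compactly divergent. Then a subsequence $f^{k_j}$, $k_j\to\infty$, converges locally uniformly to a holomorphic retraction $\rho$ of $D$ onto a closed connected submanifold $Z$, and $f$ restricts to an automorphism of $Z$. Near each point of $Z$ there are holomorphic coordinates $(z',z'')$ in which $\rho(z',z'')=(z',0)$.
\end{fact}

Being a limit of iterates, $\rho$ commutes with $f$. We introduce the holomorphic matrix-valued function
\[ N(z)=\dd f_{\rho(z)}-\dd\rho_{\rho(z)},\qquad z\in D. \]

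\begin{lemm}\label{LemContraction}
The following statements hold.
\begin{enumerate}
\item The map $f$ is the identity on $Z$. Consequently $\rho\circ f=\rho$ and $N\circ f=N$.
\item For each compact $K\subset D$ there are $c,C>0$ with $|f^k-\rho|\le Ce^{-ck}$ on $K$.
\item The eigenvalues of $N(z)$ lie in $\D$. With $x=\rho(z)$, they consist of the eigenvalues of $\dd f_x$ on $\ker\dd\rho_x$, together with $\dim Z$ zeros.
\end{enumerate}
\end{lemm}

\begin{proof}
For a coordinate function $\ell$, the functions $h_k=\ell\circ(f|_Z)^k\circ\rho$, $k\in\Z$, are uniformly bounded and satisfy $h_k\circ f=h_{k+1}$. Proposition~\ref{PropOrbits} gives the first statement.

For the second, choose $r>0$ such that the closed $r$-neighbourhood $K'$ of $\rho(K)$ lies in $D$. Choose $g=f^{k_j}$ with $|g-\rho|<r$ on $K$ and $\|\dd(g-\rho)\|\le1/2$ on $K'$. Suppose that $x=\rho(z)\in\rho(K)$ and $|z-x|<r$. Since $g-\rho$ vanishes at $x$, we have $|g(z)-x|\le|z-x|/2$, and also $\rho(g(z))=x$. By induction, $|g^i-\rho|\le2^{1-i}r$ on $K$ for $i\ge1$. The finitely many maps $f^l$, $0\le l<k_j$, fix $Z$ pointwise and have bounded derivatives on $K'$, so the estimate extends to all iterates.

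Finally, $\Pi=\dd\rho_x$ is a projection onto $T_xZ$, and $\dd f_x\,\Pi=\Pi\,\dd f_x=\Pi$. This gives the description of the eigenvalues. It also gives $N(z)^k=\dd(f^k-\rho)_x$, which tends to $0$.
\end{proof}

The heart of the proof is to find fixed points of $f$ very close to the inner normal.

\begin{prop}\label{PropFixedPoints}
There is a sequence $\delta\to0^+$ along which $|\rho(z_\delta)-z_\delta|=o(\delta)$.
\end{prop}

Let us first derive the theorem. The use of a Hopf-type estimate for the Jacobian along the fixed point set goes back to Huang~\cite{Huang}.

\begin{proof}[Proof of Theorem~\ref{ThmRigidity}]
Suppose that $Z\ne D$, so that $\dim Z<n$. By Lemma~\ref{LemContraction}, the holomorphic function $J(z)=\det\dd f_{\rho(z)}$ maps $D$ into $\D$. The Schwarz--Pick lemma on the disc $\{p+\zeta\nu:|\zeta-R|<R\}$ gives $1-|J(z_\delta)|\ge c\delta$.

Along the sequence of Proposition~\ref{PropFixedPoints}, the point $x=\rho(z_\delta)$ eventually lies in $B(z_\delta,\lambda\delta/2)$. Cauchy's estimate then gives $\|\dd f_x-I\|\le2\eps(\delta)/(\lambda\delta)=o(\delta)$. So $J(z_\delta)=1+o(\delta)$, a contradiction. Hence $Z=D$, and $f=\id$ by Lemma~\ref{LemContraction}.
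\end{proof}

It remains to prove Proposition~\ref{PropFixedPoints}. We may assume that $q=n-\dim Z\ge1$. Put $v=\id-\rho$, so that
\begin{equation}\label{DefV}
|v|\le1,\qquad v\circ f^k=f^k-\rho.
\end{equation}
Near $z_\delta$, Condition~\eqref{Contact} says that $f^k$ barely moves points for $k$ of order $1/\delta$. On the other hand, $v\circ f^k$ is a priori of size $o(\delta)$ only when $k$ is of order $\delta^{-1}\log(1/\delta)$. We close this logarithmic gap in two different ways, according to the behaviour of the invariant functions.

Let $\mathcal I$ be the set of holomorphic functions $b:D\to\D$ with $b\circ f=b$, and define
\[ \gamma(\delta)=\sup_{b\in\mathcal I}|\dd b_{z_\delta}(\nu)|. \]
Since $\mathcal I$ is stable under composition with automorphisms of $\D$,
\begin{equation}\label{HypGradient}
\frac{|\dd b_{z_\delta}(\nu)|}{1-|b(z_\delta)|^2}\le\gamma(\delta)\qquad\text{for all }b\in\mathcal I.
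\end{equation}

\subsection*{The case where $\gamma(\delta)\le\delta^{-7/8}$ for all small $\delta$}

Here we show that the eigenvalues of $N$ stay away from the unit circle, and we use this to cancel the slowly decaying terms of $v\circ f^k$. Define $\alpha\in(0,1)$ by $1/\alpha=1+1/(4n)$, and consider the sector
\[ \Sigma=\{\zeta\in\C:0<|\zeta|<t_0,\ |\arg\zeta|<\pi\alpha/2\}. \]
We take $t_0$ so small that $\gamma(\delta)\le\delta^{-7/8}$ for $\delta\le t_0$, and that $t_0\le R\cos(\pi\alpha/2)$. Then $\Sigma$ lies in the disc $\{|\zeta-R|<R\}$, and the hyperbolic distance in this disc between $\zeta\in\Sigma$ and $|\zeta|$ is bounded. We denote the eigenvalues of $N(z)$ by $\mu_1,\dots,\mu_n$.

\begin{lemm}\label{LemGap}
There is $\sigma<1$ such that $|\mu_j|\le\sigma$ at every point of $p+\Sigma\nu$, for all $j$.
\end{lemm}

\begin{proof}
For $|\omega|=1$, the function $\Phi_\omega=\tr\big((\omega+N)(\omega-N)^{-1}\big)$ is holomorphic on $D$ and $f$-invariant, and
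\[ \re\Phi_\omega=\sum_j\frac{1-|\mu_j|^2}{|\omega-\mu_j|^2}>0. \]
Thus $(\Phi_\omega-1)/(\Phi_\omega+1)\in\mathcal I$. Since $\delta^{-7/8}$ is integrable, \eqref{HypGradient} shows that the curve $\delta\mapsto\Phi_\omega(z_\delta)$, $0<\delta\le t_0$, has hyperbolic length in the right half-plane bounded independently of $\omega$. The values $\re\Phi_\omega(z_{t_0})$ are bounded as well. Hence $\re\Phi_\omega(z_\delta)\le C$ for all $\omega$ and all $\delta\le t_0$. Harnack's inequality extends this bound to $p+\Sigma\nu$. Choosing $\omega$ with $\mu_j=\omega|\mu_j|$, we find $(1+|\mu_j|)/(1-|\mu_j|)\le C$.
\end{proof}

Fix a point $z^*\in p+\Sigma\nu$. By Fact~\ref{FactRetraction}, there is a chart $Q=Q'\times Q''$ around $\rho(z^*)$, relatively compact in $D$, in which $\rho(z',z'')=(z',0)$ and $Q''$ is the unit ball of $\C^q$. Fix a closed disc $K\subset p+\Sigma\nu$ centred at $z^*$, small enough that $\rho(K)\subset Q$. After increasing $\sigma<1$, we have $|\mu_j|\le\sigma$ on $Q$ too.

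For an integer $m\ge2$, consider the polynomial
\[ P(X;z)=\prod_{I\in\N^n,\ 0<|I|<m}(X-\mu^I)=\sum_jp_j(z)X^j,\qquad\mu^I=\mu_1^{I_1}\cdots\mu_n^{I_n}. \]
Its degree is at most $m^n$. Its coefficients are symmetric polynomials in the eigenvalues of $N(z)$. They are therefore holomorphic on $D$, and $p_j\circ f=p_j\circ\rho=p_j$. We have $\sum_I\sigma^{|I|}\le(1-\sigma)^{-n}$, so on $(p+\Sigma\nu)\cup Q$, and \emph{uniformly in $m$},
\begin{equation}\label{BoundsP}
\sum_j|p_j|\le\prod_I(1+\sigma^{|I|})\le C,\qquad|P(1;z)|\ge\prod_I(1-\sigma^{|I|})\ge c.
\end{equation}
Define a holomorphic map $V:D\to\C^n$ by $V=\sum_jp_j\cdot(v\circ f^j)$. By the invariance of the coefficients,
\begin{equation}\label{ShiftV}
V\circ f^k=\sum_jp_j\cdot(v\circ f^{k+j}).
\end{equation}

\begin{lemm}\label{LemCancel}
For all large $k$ and all $m\ge2$, we have $|V\circ f^k|\le Ce^{-ckm}$ on $K$.
\end{lemm}

\begin{proof}
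Let $x=(z',0)\in Q$. The map $f$ preserves the germ at $x$ of the fibre $\{z'\}\times Q''$ of $\rho$, and the $p_j$ are constant on this fibre. Let $\mathfrak m$ be the maximal ideal of the ring of holomorphic germs on the fibre at $x$. Order the eigenvalues of $N(x)$ so that $\mu_1,\dots,\mu_q$ are those of $\dd f_x$ on the tangent space of the fibre.

In linear coordinates that make this differential triangular, the operator $u\mapsto u\circ f$ on $\mathfrak m/\mathfrak m^m$ is triangular in a suitably ordered monomial basis. Its diagonal entries are the $\mu^I$ with $I\in\N^q$ and $0<|I|<m$. Its characteristic polynomial therefore divides $P(\,\cdot\,;x)$. The components of $v$ restrict to elements of $\mathfrak m$. By the Cayley--Hamilton theorem, the components of $V$ restrict to elements of $\mathfrak m^m$.

By~\eqref{DefV} and~\eqref{BoundsP}, $|V|\le C$ on $Q$. The Schwarz lemma on $Q''$ now gives $|V(z',z'')|\le C|z''|^m$. By Lemma~\ref{LemContraction}, for large $k$ the set $f^k(K)$ lies in $Q$ and satisfies $|z''|\le e^{-ck}$. The estimate follows.
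\end{proof}

By~\eqref{DefV}, \eqref{BoundsP} and~\eqref{ShiftV}, the map $V\circ f^k$ is bounded on $p+\Sigma\nu$, uniformly in $k$ and $m$. The harmonic measure of $K$ in this sector, seen from $z_\delta$, is at least $c\delta^{1/\alpha}$. Indeed, $\zeta\mapsto\zeta^{1/\alpha}$ maps $\Sigma$ to a half-disc, where Hopf's lemma applies. The two constants theorem and Lemma~\ref{LemCancel} give
\[ |V(f^k(z_\delta))|\le C\exp(-ckm\delta^{1/\alpha}). \]
We now choose $k=\lceil1/\delta\rceil$ and $m=\lceil\delta^{-1/(2n)}\rceil$. Then $km\delta^{1/\alpha}\ge\delta^{-1/(4n)}$, and so
\begin{equation}\label{VSmall}
V(f^k(z_\delta))=o(\delta).
\end{equation}
For small $\delta$, the degree of $P$ is at most $k$. Moreover $2k\eps(\delta)=o(\delta)$. By induction, the points $f^l(z_\delta)$ with $l\le2k$ remain in $B(z_\delta,\lambda\delta)$, and
\[ |v(f^l(z_\delta))-v(z_\delta)|=|f^l(z_\delta)-z_\delta|\le2k\eps(\delta). \]
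Inserting this in~\eqref{ShiftV}, we obtain $V(f^k(z_\delta))=P(1;z_\delta)\,v(z_\delta)+o(\delta)$. With~\eqref{BoundsP} and~\eqref{VSmall}, this proves $v(z_\delta)=o(\delta)$.

\subsection*{The case where $\gamma(\delta)>\delta^{-7/8}$ along a sequence $\delta\to0^+$}

Here an invariant function confines the dynamics to a hypersurface that is almost complex tangential. Along it, $D$ is much wider than $\delta$.

Take a small $\delta$ in the sequence. Write points as $z_\delta+\zeta\nu+y$, with $\zeta\in\C$ and $y$ in the Hermitian orthogonal complement of $\nu$. Choose $b\in\mathcal I$ with $|\dd b_{z_\delta}(\nu)|\ge\delta^{-7/8}$. Composing with an automorphism of $\D$, we may assume that $b(z_\delta)=0$, since this does not decrease the derivative. Put $\beta=\dd b_{z_\delta}(\nu)$.

The ball $B(p+R\nu,R)$ contains the set $\{|\zeta|<\delta/2,\ |y|<c_0\sqrt\delta\}$, where $c_0=\sqrt{R/2}$. On this set, for $|\zeta|\le\delta/4$, Cauchy's estimates and the Schwarz lemma give
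\[ |b(\zeta,y)-\beta\zeta|\le\frac{8|\zeta|^2}{\delta^2}+\frac{2|y|}{c_0\sqrt\delta}. \]
Set $s=\delta^{9/8}/32$ and $r_1=c_0\delta^{3/4}/256$. For $|\zeta|\le s$ and $|y|<r_1$, the right-hand side is at most $\delta^{1/4}/64$, which is at most $|\beta|s/2$. By Rouch\'e's theorem, for each such $y$ the function $b(\cdot,y)$ has exactly one zero $g(y)$ in $\{|\zeta|<s\}$, and this zero is simple. Thus $g$ is holomorphic and $g(0)=0$. The same inequality shows that $|g|\le s/2$. Write
\[ Y(y)=z_\delta+g(y)\nu+y,\qquad|y|<r_1. \]

Let $r_0=\lambda\delta/2$. If $|y|<r_0$, then $Y(y)\in B(z_\delta,\lambda\delta)$. So $f(Y(y))$ lies within $\eps(\delta)=o(\delta^2)$ of $Y(y)$, and it is a zero of $b$. By the uniqueness of $g$,
\begin{equation}\label{InducedMap}
f(Y(y))=Y(G(y)),\qquad\text{with }|G(y)-y|\le\eps(\delta),\quad\text{for }|y|<r_0.
\end{equation}
Fix a coordinate function $\ell$, and set
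\[ u_k=\ell\circ v\circ f^k\circ Y,\qquad a_k=\sup_{|y|<r_0/2}|u_k(y)|. \]
Each $u_k$ is holomorphic and bounded by $1$ on the \emph{large} ball $\{|y|<r_1\}$. By~\eqref{InducedMap}, $u_{k+1}=u_k\circ G$ on the small ball $\{|y|<r_0\}$.

\begin{lemm}\label{LemSlowDecay}
There is $\theta=o(\delta)$, independent of $k$, such that $a_{k+1}+\delta^3\ge(1-\theta)(a_k+\delta^3)$ for all $k\ge0$.
\end{lemm}

\begin{proof}
Expand $u_k$ in homogeneous polynomials. On $\{|y|<r_0\}$, Cauchy's estimates bound the term of degree $j$ both by $2^ja_k$ and by $(r_0/r_1)^j$. We use the first bound for $j<16$ and the second for $j\ge16$. As $r_0/r_1=O(\delta^{1/4})$, for small $\delta$ we get
\[ \sup_{|y|<r_0}|u_k|\le2^{16}(a_k+\delta^3). \]
For $|y|<r_0/2$, the segment from $y$ to $G(y)$ lies in $\{|y|<3r_0/4\}$. Hence
\[ |u_{k+1}(y)-u_k(y)|\le\frac{4\eps(\delta)}{r_0}\,2^{16}(a_k+\delta^3). \]
The lemma follows with $\theta=2^{18}\eps(\delta)/r_0$.
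\end{proof}

Let $o=p+R\nu$. The map $v\circ f^k$ is bounded by $1$ on $B(o,R)$, and by $Ce^{-ck}$ on $B(o,R/2)$, by Lemma~\ref{LemContraction}. The three circles theorem, on the complex lines through $o$, bounds it by $Ce^{-ck\delta}$ on $B(o,R-\delta/2)$. This last ball contains $B(z_\delta,\lambda\delta)$, so $a_k\le Ce^{-ck\delta}$.

For a sufficiently large constant $C_1$ and $k=\lceil C_1\delta^{-1}\log(1/\delta)\rceil$, we therefore have $a_k\le\delta^3$. Since $k\theta=o(\log(1/\delta))$, Lemma~\ref{LemSlowDecay} yields
\[ |\ell(v(z_\delta))|\le a_0\le2\delta^3(1-\theta)^{-k}=\delta^{3-o(1)}. \]
This holds for every coordinate function $\ell$. So $v(z_\delta)=o(\delta)$ along the sequence, and Proposition~\ref{PropFixedPoints} is proved.\qed

\section{CR automorphisms}\label{SecCR}

\subsection{Wedges}

Let $M\subset\C^n$ be a smooth generic submanifold of codimension $s\ge1$, given near $p$ by a defining function $\varrho$ with values in $\R^s$. A \emph{wedge} with edge $M$ at $p$ is a set
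\[ \W=\{z\in O:\varrho(z)\in\Gamma\}, \]
where $\Gamma\subset\R^s$ is a non-empty open convex cone and $O$ is a small neighbourhood of $p$, chosen so that $\W$ is connected. A \emph{smaller} wedge is one defined by a relatively compact subneighbourhood and by a cone whose closure lies in $\Gamma\cup\{0\}$.

We need two known results. The first is the global form, due to Merker~\cite{Merker} and J\"oricke~\cite{Joricke}, of Tumanov's extension theorem~\cite{Tum1}; see also~\cite{MP}. For the second we refer to~\cite[Chapter VII]{BER1}.

\begin{fact}\label{FactWedge}
Suppose that $M$ consists of a single CR orbit. At each $p\in M$ there is a wedge $\W$ such that every continuous CR function $u$ on $M$ extends to a holomorphic function $Eu$ on $\W$, continuous up to the edge.
\end{fact}

\begin{fact}\label{FactEdge}
Let $h$ be holomorphic on a wedge and continuous up to the edge. If $h$ vanishes on a non-empty open subset of the edge, then $h=0$. If its values on the edge are smooth, then $h$ is smooth up to the edge on every smaller wedge.
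\end{fact}

By uniqueness, $E$ is an algebra homomorphism. If $u$ is bounded and $|a|>\sup_M|u|$, then $1/(u-a)$ is a continuous CR function, so $Eu$ omits the value $a$. Hence
\begin{equation}\label{MaxPrinciple}
\sup_\W|Eu|\le\sup_M|u|.
\end{equation}

\begin{lemm}\label{LemWedgeAccessible}
Every wedge at $p$ is accessible at $p$.
\end{lemm}

\begin{proof}
Since $M$ is generic, $\dd\varrho_p$ maps $iT_pM$ onto $\R^s$. Choose a unit vector $\nu\in iT_pM$ with $\dd\varrho_p(\nu)\in\Gamma$. Then $\dd\varrho_p(i\nu)=0$. For $|\zeta-t|<t$ and $|\eta|<\kappa\re\zeta$, we have $|\zeta|^2<2t\re\zeta$, and so
\[ \varrho(p+\zeta\nu+\eta)=\re\zeta\,\big(\dd\varrho_p(\nu)+O(\kappa+t)\big). \]
This lies in $\Gamma$ when $\kappa$ and $t$ are small.
\end{proof}

\subsection{Determination by the $2$-jet}

\begin{proof}[Proof of Theorem~\ref{ThmCR}]
Composing one automorphism with the inverse of the other, we reduce to a CR automorphism $\phi$ whose $2$-jet at $p$ is that of the identity. Let $\W$ be given by Fact~\ref{FactWedge}, and let $F=E\phi:\W\to\C^n$.

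We first recover the ambient $2$-jet from the jet along $M$. By Fact~\ref{FactEdge}, on a smaller wedge $\W'$ the map $F$ agrees near $p$ with a smooth map $\tilde F$, defined on a full neighbourhood of $p$. We have $\tilde F=\phi$ on $M$ near $p$. As $\bar\partial\tilde F=0$ on $\W'$, the Taylor polynomials of $\tilde F$ at $p$ are holomorphic. Suppose that the lowest non-zero homogeneous term in the expansion of $\tilde F-\id$ had degree at most two. It would vanish on $T_pM$, by the hypothesis on $\phi$. But a holomorphic polynomial that vanishes on a generic real subspace is zero. Hence
\begin{equation}\label{AmbientJet}
\tilde F(z)=z+O(|z-p|^3).
\end{equation}

Since $\tilde F$ maps $M$ into $M$ near $p$, we can write $\varrho\circ\tilde F=A\varrho$ with a smooth matrix-valued function $A$. By~\eqref{AmbientJet}, $A(p)=I$. Consequently there is a wedge $\W''\subset\W'$ at $p$ with $F(\W'')\subset\W$.

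Let $\ell$ be a coordinate function, and put $h_k=E(\ell\circ\phi^k)$ for $k\in\Z$. These functions are uniformly bounded, by~\eqref{MaxPrinciple} and the boundedness of $M$. On $\W''$, both $h_k\circ F$ and $h_{k+1}$ are holomorphic and continuous up to the edge, and they agree on the edge. So they are equal. By Lemma~\ref{LemWedgeAccessible} and~\eqref{AmbientJet}, Proposition~\ref{PropOrbits} applies on $\W''$, and it gives $h_1=h_0$. Thus $\phi=\id$ near $p$.

Finally, let $x$ lie in the closure of the open set of points near which $\phi=\id$. The extension of $\phi-\id$ to a wedge at $x$ vanishes on an open part of the edge, hence identically. So $\phi=\id$ near $x$. Since $M$ is connected, $\phi=\id$ everywhere.
\end{proof}

\begin{coro}
Let $M\subset\C^n$, $n\ge2$, be any compact connected smooth real hypersurface. A smooth CR automorphism of $M$ is determined by its $2$-jet at any one point.
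\end{coro}

\begin{proof}
It is known that $M$ is a single CR orbit, and we recall why. An orbit is either open or an immersed complex hypersurface~\cite{MP}. The union of the orbits of the second kind is therefore compact. If it were non-empty, $|z|^2$ would attain a maximum on one of these complex hypersurfaces, which is impossible. So all orbits are open, and by connectedness there is only one.
\end{proof}

\section{Non-rigidity and further examples}\label{SecExamples}

The following examples are elementary, and most are classical. In the first three, $D$ is the unit ball of $\C\times\C^{n-1}$ with $n\ge2$, $z=(z_1,z')$ and $p=(1,0)$. The Cayley transform
\[ (\xi,\xi')=\Big(\frac{1+z_1}{1-z_1},\frac{z'}{1-z_1}\Big) \]
maps $D$ onto $\{\re\xi>|\xi'|^2\}$.

\begin{exam}
The self-map $f(z)=(z_1,z_1z')$ fixes the origin and satisfies $f(z)=z+O(|z-p|^2)$. So $o(\delta^2)$ cannot be replaced by $O(\delta^2)$ in Theorem~\ref{ThmRigidity}.
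\end{exam}

\begin{exam}
The translation $(\xi,\xi')\mapsto(\xi+2i,\xi')$ corresponds to the automorphism
\[ \phi(z)=p+\frac{z-p}{1+i(1-z_1)}=z+O(|z-p|^2). \]
Thus Theorem~\ref{ThmAut} is sharp, and a $1$-jet does not suffice in Theorem~\ref{ThmCR}. Products of spheres show the latter in every codimension. The map $\phi$ is a projective transformation that fixes the hyperplane $\{z_1=1\}$ pointwise. It is a complex counterpart of the non-rigid transformations in~\cite[Example 4.1]{BoK}.
\end{exam}

\begin{exam}
The self-map $(\xi,\xi')\mapsto(\xi+1/(\xi+1),\xi')$ corresponds to
\[ f(z)=p+\frac{z-p}{1+\frac14(1-z_1)^2}=z+O(|z-p|^3). \]
It has second-order contact with the identity. Hence the hypothesis on the iterates in Theorem~\ref{ThmRigidity} cannot be removed, and neither can invertibility in Theorem~\ref{ThmAut}.
\end{exam}

\begin{exam}
Neither boundedness nor the orbit condition can be omitted from Theorem~\ref{ThmCR}. The compact generic submanifold $S^3\times S^1\subset\C^2\times\C$ is foliated by the CR orbits $S^3\times\{\textnormal{pt}\}$. Every diffeomorphism of the circle acts on it by a CR automorphism, so no finite jet suffices.

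The unbounded hypersurface $\{\im w=\re(z_1\bar z_2^{\,l})\}\subset\C^3$, considered in~\cite{KMZ}, contains no complex hypersurface and is therefore a single orbit. It has the automorphism
\[ (z_1,z_2,w)\longmapsto(z_1+iz_2^l,z_2,w), \]
whose $(l-1)$-jet at the origin is that of the identity.
\end{exam}

\begin{thebibliography}{99}
\small

\bibitem{Abate} M. Abate, \emph{Iteration Theory of Holomorphic Maps on Taut Manifolds}, Mediterranean Press, 1989.

\bibitem{BER1} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem{BER2} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Convergence and finite determination of formal CR mappings, \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem{Bedford} E. Bedford, On the automorphism group of a Stein manifold, \emph{Math. Ann.} 266 (1983).

\bibitem{BM} F. Bertrand and F. Meylan, Nondefective lifts of stationary discs and the 2-jet determination problem, arXiv:2611.26498.

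\bibitem{BoK} J. Borthwick and N. Kamran, Boundary rigidity, and non-rigidity, of projective structures, arXiv preprint, 2023.

\bibitem{BuK} D. M. Burns and S. G. Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary, \emph{J. Amer. Math. Soc.} 7 (1994).

\bibitem{Cartan} H. Cartan, Sur les r\'etractions d'une vari\'et\'e, \emph{C. R. Acad. Sci. Paris S\'er. I} 303 (1986).

\bibitem{CM} S. S. Chern and J. K. Moser, Real hypersurfaces in complex manifolds, \emph{Acta Math.} 133 (1974).

\bibitem{ELZ} P. Ebenfelt, B. Lamel and D. Zaitsev, Finite jet determination of local analytic CR automorphisms and their parametrization by 2-jets in the finite type case, \emph{Geom. Funct. Anal.} 13 (2003).

\bibitem{GV} V. Gelfreich and A. Vieiro, On exponentially accurate approximation of a near the identity map by an autonomous flow, arXiv:2411.03188.

\bibitem{GM} J. Gregorovi\v{c} and F. Meylan, Construction of counterexamples to the 2-jet determination Chern--Moser theorem in higher codimension, \emph{Math. Res. Lett.} 29 (2022).

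\bibitem{Huang} X. Huang, A boundary rigidity problem for holomorphic mappings on some weakly pseudoconvex domains, \emph{Canad. J. Math.} 47 (1995).

\bibitem{Joricke} B. J\"oricke, Deformation of CR-manifolds, minimal points and CR-manifolds with the microlocal analytic extension property, \emph{J. Geom. Anal.} 6 (1996).

\bibitem{KR} N. Kerzman and J.-P. Rosay, Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut, \emph{Math. Ann.} 257 (1981).

\bibitem{KMZ} M. Kol\'a\v{r}, F. Meylan and D. Zaitsev, Chern--Moser operators and polynomial models in CR geometry, \emph{Adv. Math.} 263 (2014).

\bibitem{LM} B. Lamel and N. Mir, Parametrization of local CR automorphisms by finite jets and applications, \emph{J. Amer. Math. Soc.} 20 (2007).

\bibitem{LQWZ} C. Lou, J. Qiao, H. Wang and Y. Zhong, A Burns--Krantz theorem on convex domains, arXiv:2611.22516.

\bibitem{Merker} J. Merker, Global minimality of generic manifolds and holomorphic extendibility of CR functions, \emph{Internat. Math. Res. Notices} (1994), no. 8.

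\bibitem{MP} J. Merker and E. Porten, Holomorphic extension of CR functions, envelopes of holomorphy, and removable singularities, \emph{Int. Math. Res. Surv.} (2006).

\bibitem{Meylan} F. Meylan, A counterexample to the 2-jet determination Chern--Moser theorem in higher codimension, arXiv:2003.11783.

\bibitem{Rong1} F. Rong, Non-tangential Burns--Krantz rigidity, arXiv:2212.14168.

\bibitem{Rong2} F. Rong, The Burns--Krantz rigidity with an interior fixed point, arXiv:2302.07085.

\bibitem{Tum1} A. E. Tumanov, Extension of CR functions into a wedge from a manifold of finite type, \emph{Math. USSR-Sb.} 64 (1989).

\bibitem{Tum2} A. Tumanov, Stationary discs and finite jet determination for CR mappings in higher codimension, \emph{Adv. Math.} 371 (2020).

\bibitem{Zimmer} A. Zimmer, Two boundary rigidity results for holomorphic maps, arXiv:1810.05669.

\bibitem{Zwonek} W. Zwonek, Burns--Krantz rigidity in non-smooth domains, arXiv:2409.10700.

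\end{thebibliography}
\end{document}
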